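# Synthesising Arenas with Imperfect Information: Satisfiability of Alternating-time Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating-time Temporal Logic with imperfect information is the basic logic for the strategic abilities of partially informed agents. Its model-checking problem is well understood. To our knowledge, the decidability of its satisfiability problem, in which the system itself must be found, has been open since Schobbens defined the standard semantics in 2004. We settle this problem for both of his notions of memory.

For memoryless strategies, satisfiability is decidable and every satisfiable formula has a finite model. For every fixed set of agents, the problem is coNEXPTIME-complete for ATL and 2EXPTIME-complete for ATL\*. For perfect recall, satisfiability is decidable when information is hierarchical, whereas two agents with incomparable information make validity not recursively enumerable. Decidability in the memoryless case persists when the system must be built on top of a given collapsible pushdown system, with no assumption that the stack is visible. The main construction uses a random observation structure, on which every strategy can be driven to behave like one of finitely many abstract plans.

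## 1. Introduction

Logics such as ATL and ATL\* [AHK02] describe what coalitions of agents can enforce. They give rise to two algorithmic problems. In model checking, the system is given and one looks for strategies. In satisfiability, one looks for the system: its positions, its actions and, under imperfect information, what each agent observes. Dually, validity asks which principles of strategic reasoning hold in all systems. With perfect information, satisfiability is EXPTIME-complete for ATL [GvD06, WLWW06] and 2EXPTIME-complete for ATL\* [Sch08].

With imperfect information, most of what is known concerns model checking. On finite systems it is decidable for memoryless strategies [Sch04] and undecidable for perfect recall [PR79, DT11]. It becomes decidable again under *hierarchical* information, even for Strategy Logic [BMMRV17]. Maubert, Murano and Serre [MMS20] extended this last result to collapsible pushdown arenas with a visible stack, and proposed moving from model checking to synthesis.

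We study the form of synthesis in which the whole arena is to be designed, that is, satisfiability. The usual methods do not apply. Tableaux rely on the fixpoint unfolding of strategic operators, which is invalid under imperfect information [BJ14]. The tree automata of [BMMRV17, MMS20] need the observations to be fixed in advance and the least informed choices to be made first, whereas here the arena is chosen before any strategy.

We prove the following results.

- For memoryless strategies, satisfiability is coNEXPTIME-complete for ATL and 2EXPTIME-complete for ATL\*, with no restriction on information. Both logics have the finite model property (Theorem 2.3).
- For perfect recall, on the arenas that respect a given partial order on the agents' information, satisfiability is decidable exactly when the order is total. Otherwise even ATL has no recursive axiomatisation (Theorem 5.1).
- For memoryless strategies, one can decide whether a formula has a model on top of a given collapsible pushdown system (Theorem 6.1).

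The difficulty lies in making strategic formulas *false*. To make one true, we can add an action that means "carry out a strategy for this formula". But agents can combine such actions, and they can use any observation we give them as memory or as a means of coordination. This may create unwanted abilities.

We isolate the combinations that exist in every model, and call them *plans*. There are finitely many. We then choose the observations at random from a large finite set, and show that in the resulting arena a coalition can do nothing useful except follow a plan. Satisfiability thus reduces to checking that every plan for a false formula can fail.

### Related work

We use the semantics of Schobbens [Sch04], known as $\mathrm{ATL}_{ir}$ and $\mathrm{ATL}_{iR}$. Bulling and Jamroga [BJ14] showed that their validities differ from those of perfect-information ATL. Complete calculi are known for fragments and relatives: a fragment with distributed knowledge [GDE11], one-step know-how [NT18] and single-agent know-how [FHLW17]. Bounded model search is studied in [KNP20]. For full Strategy Logic, satisfiability is undecidable already with perfect information [MMPV17].

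Three ingredients of our proof are classical. Using formulas as actions comes from the perfect-information case [GvD06], elimination of types is due to Pratt [Pra79], and Lemma 4.2 uses Erdős's probabilistic method.

### Plan

Section 2 defines the logic and states the main theorem. Section 3 introduces scenarios and plans, and Section 4 uses them to prove the theorem. Section 5 treats perfect recall, and Section 6 treats collapsible pushdown systems.

## 2. ATL\* with imperfect information

### Preliminaries

We write $[N]=\{1,\dots,N\}$ and fix a set of agents $\mathrm{Ag}=[n]$ with $n\ge1$. A *team* is a nonempty subset of $\mathrm{Ag}$. For a tuple $v$ indexed by agents, $v|_C$ is its restriction to $C$.

We use the following standard facts, for which see [GTW02].

- An LTL formula has an equivalent nondeterministic Büchi automaton of exponential size. It also has an equivalent deterministic parity automaton with doubly exponentially many states and exponentially many colours.
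- A parity game with $m$ positions and $d$ colours can be solved in time $m^{O(d)}$. Winning regions are definable in the modal $\mu$-calculus.
- A nonempty regular tree language contains a tree with finitely many distinct subtrees.

### 2.1. Syntax

**Definition 2.1.** State formulas $\varphi$ and path formulas $\psi$ of ATL\* are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle\!\langle A\rangle\!\rangle\psi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathbf X\psi\mid\psi\,\mathbf U\,\psi,$$
where $p$ is an atomic proposition and $A\subseteq\mathrm{Ag}$. In ATL, path formulas are restricted to $\mathbf X\varphi$, $\mathbf G\varphi$ and $\varphi\,\mathbf U\,\varphi'$.

We read a path formula as an LTL formula whose atoms are its maximal state subformulas.

### 2.2. Semantics

**Definition 2.2.** An *arena* is a tuple $\mathcal G=(\mathrm{Act},V,\Delta,\ell,(\sim_a)_{a\in\mathrm{Ag}})$, where

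- $\mathrm{Act}$ and $V$ are nonempty, possibly infinite, sets of actions and positions,
- $\Delta:V\times\mathrm{Act}^{\mathrm{Ag}}\to V$ is a transition function,
- $\ell$ labels each position with a set of atomic propositions, and
- each $\sim_a$ is an equivalence relation on $V$.

We write $[s]_a$ for the $\sim_a$-class of $s$. A *memoryless strategy* of agent $a$ maps $\sim_a$-classes to actions. A *perfect-recall strategy* maps nonempty finite sequences of such classes to actions. Given one strategy for each member of $A$, an *outcome* from $s$ is an infinite sequence of positions starting in $s$, obtained when the members of $A$ use their strategies and the other agents act arbitrarily.

Let $\mathrm{Start}(s,A)=\bigcup_{a\in A}[s]_a$ for a team $A$, and $\mathrm{Start}(s,\emptyset)=\{s\}$. We let $s\models\langle\!\langle A\rangle\!\rangle\psi$ if the members of $A$ have strategies all of whose outcomes, from all positions of $\mathrm{Start}(s,A)$, satisfy $\psi$. The other operators have their usual meaning.

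Knowledge is definable: $\mathbf K_a\varphi:=\langle\!\langle a\rangle\!\rangle(\varphi\,\mathbf U\,\varphi)$ holds at $s$ iff $\varphi$ holds throughout $[s]_a$.

Some authors let the available actions depend on the agent's class. This does not affect satisfiability, since in each class the unavailable actions can be made copies of an available one.

### 2.3. The satisfiability problem

A state formula is *satisfiable* if it holds at some position of some arena. Strategies are memoryless everywhere except in Section 5.

**Theorem 2.3.** *For memoryless strategies and every fixed $n\geq1$, satisfiability is coNEXPTIME-complete for ATL and 2EXPTIME-complete for ATL\*. Every satisfiable formula holds in a finite arena.*

The algorithm is uniform in $n$, so the problem remains decidable when the set of agents is part of the input.

## 3. Scenarios and plans

Fix a formula $\Phi$. We describe its models in terms that mention neither positions nor equivalence classes.

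### 3.1. Goals and types

Each *goal* $\delta$ has a team $B_\delta$ and an objective $\psi_\delta$. There are two sorts of goals.

- Each subformula $\delta=\langle\!\langle B\rangle\!\rangle\psi$ of $\Phi$ with $B\ne\emptyset$ is a *team goal*, with $B_\delta=B$ and $\psi_\delta=\psi$.
- Each subformula $\langle\!\langle\emptyset\rangle\!\rangle\psi$ gives a *path goal* $\delta$, with $B_\delta=\mathrm{Ag}$ and $\psi_\delta=\neg\psi$. It will supply a counterexample path when the subformula is false.

**Definition 3.1.** A *type* $t$ consists of a set $t_*$ of state subformulas of $\Phi$ and, for each team $C$, a set $t_C$ of team goals $\delta$ with $C\subseteq B_\delta$, such that

- $t_*$ respects the Boolean connectives,
- $t_C\subseteq t_{C'}$ whenever $\emptyset\ne C'\subseteq C$, and
- for each team goal $\delta$, we have $\delta\in t_*$ iff $\delta\in t_{B_\delta}$.

We write $t_a$ for $t_{\{a\}}$. Intuitively, $\delta\in t_C$ says that $\delta$ holds at some position that no member of $C$ distinguishes from the current one. A sequence of types satisfies a path formula if the sequence of sets $t_*$ does.

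A team goal is *available* in $t$ if it belongs to some $t_a$. The path goal of $\langle\!\langle\emptyset\rangle\!\rangle\psi$ is available in $t$ if this formula is not in $t_*$.

### 3.2. Scenarios

A *token* stands for one way of achieving a goal. Every goal $\delta$ has two *free tokens*, $(\delta,0)$ and $(\delta,1)$. A team goal also has an *anchor token* $(\delta,C)$ for each team $C\subseteq B_\delta$.

A *move* $\beta$ assigns to each agent a token or the symbol $\mathsf{idle}$. It *follows* a token of $\delta$ if it assigns that token to every member of $B_\delta$. No move follows both free tokens of a goal.

**Definition 3.2.** Let $T$ be a set of types. A *$T$-scenario* labels every finite sequence of moves with a pair $(t,S)$, where $t\in T$ and $S$ is a set of tokens, said to be *open*. Every branch $(t_0,S_0)\beta_0(t_1,S_1)\beta_1\dots$ must satisfy the following.

- **(S1)** A free token is in $S_i$ if its goal is available in $t_i$ and it is not followed by $\beta_{i-1}$. The second condition is void for $i=0$.
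- **(S2)** If a token of $\delta$ is in $S_i$ and is followed by $\beta_j$ for all $j\ge i$, then $t_it_{i+1}\dots\models\psi_\delta$.
- **(S3)** If $\langle\!\langle\emptyset\rangle\!\rangle\psi\in(t_i)_*$, then $t_it_{i+1}\dots\models\psi$.

### 3.3. Plans and refutations

Consider a position of type $r$ at which a team goal is false, and call its classes the *reference classes*. We record how the current class of an agent relates to them.

A *view* of agent $a$ is either the symbol $\star$, meaning "the reference class", or a function that assigns a set of team goals to each team containing $a$. Let $o=(o_a)_{a\in\mathrm{Ag}}$ be a tuple of views, and let $H=\{a\mid o_a\ne\star\}$. We say that $o$ *fits* $(r,t)$ if, for every team $C$,
$$t_C=r_C\ \text{ when }C\cap H=\emptyset,\qquad t_C=o_a(C)\ \text{ when }C\cap H=\{a\}.$$

**Definition 3.3.** A *plan* $\pi$ for a team $A$ at a type $r$ assigns to each agent $a$ and each view $o$ of $a$ a value $\pi_a(o)$, which is one of the following:

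- $\mathsf{idle}$;
- an anchor token $(\delta,C)$ with $a\in B_\delta$ and $\delta\in r_C$;
- a team goal $\delta$ with $B_\delta=\{a\}$, provided that $o\ne\star$ and $\delta\in o(\{a\})$.

Agents outside $A$ are always assigned $\mathsf{idle}$.

The second option stands for a strategy attached to the reference classes. The third stands for the first action of a strategy that the agent can carry out alone from her current class.

**Definition 3.4.** Let $\gamma$ be a team goal and $\pi$ a plan for $B_\gamma$ at $r$. A *$T$-refutation* of $(r,\gamma,\pi)$ consists of a $T$-scenario, a branch $(t_0,S_0)\beta_0(t_1,S_1)\dots$ of it, and tuples of views $o_0,o_1,\dots$ such that:

- **(R1)** each $o_i$ fits $(r,t_i)$, and $o_{0,a}=\star$ for some $a\in B_\gamma$;
- **(R2)** if $\delta\in r_C$ and $o_{i,c}=\star$ for some $c\in C$, then $(\delta,C)\in S_i$;
- **(R3)** $\beta_i(a)=(\delta,i\bmod2)$ if $\pi_a(o_{i,a})$ is a goal $\delta$, and $\beta_i(a)=\pi_a(o_{i,a})$ otherwise;
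- **(R4)** $t_0t_1\dots\not\models\psi_\gamma$.

A set $T$ is *viable* if $(r,\gamma,\pi)$ has a $T$-refutation for every $r\in T$, every team goal $\gamma\notin r_*$ and every plan $\pi$ for $B_\gamma$ at $r$.

A free token used in (R3) is always open. Its goal is available by (R1), and the previous move uses only the other parity, so (S1) applies.

### 3.4. Finding scenarios

**Lemma 3.5.** *Given $T$, one can decide whether a triple $(r,\gamma,\pi)$ has a $T$-refutation, and whether some $T$-scenario has $\Phi$ true in its root type. The time is doubly exponential in $|\Phi|$, and singly exponential for ATL.*

*Proof.* We first build a deterministic parity automaton $\mathcal D$ such that a labelled tree is a scenario iff $\mathcal D$ accepts all its branches. There are linearly many tokens, so (S1)–(S3) form an LTL property of polynomial size. This gives $\mathcal D$ for ATL\*.

For ATL, each objective in (S2) and (S3) is a next, until or weak-until formula with Boolean arguments. Pending copies of the same objective impose the same requirement on the future. So $\mathcal D$ stores the last move, one "pending" bit per token, and one per subformula $\langle\!\langle\emptyset\rangle\!\rangle\psi$.

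A bit is cleared when its objective is met or its token is not followed. The automaton rejects as soon as (S1) or a pending objective is violated. This is correct for trees, because some branch through the violation follows the token forever. Finally, each until bit must be cleared infinitely often. The result is a deterministic Büchi automaton of exponential size.

Consider the game in which Nature chooses labels $(t,S)$ with $t\in T$, her opponent chooses moves, and Nature wins if $\mathcal D$ accepts. Her winning strategies are the $T$-scenarios, which settles the second question.

A word is a branch of some $T$-scenario iff $\mathcal D$ accepts it and all its prefixes lead to positions winning for Nature. Indeed, she can follow the word until her opponent deviates, and then switch to a winning strategy. Conditions (R1)–(R4) are checked by a Büchi automaton of exponential size that guesses the views. It remains to test the product for nonemptiness. ∎

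## 4. Deciding satisfiability

We show that $\Phi$ is satisfiable iff there are a viable set $T$ and a $T$-scenario whose root type makes $\Phi$ true.

### 4.1. From arenas to viable sets

Let $\mathcal G$ be an arena. For a team $C$ and a tuple $x=(x_c)_{c\in C}$, where $x_c$ is a $\sim_c$-class, let
$$\lambda_C(x)=\Big\{\delta\text{ a team goal}\ \Big|\ C\subseteq B_\delta\text{ and }\delta\text{ holds somewhere in }\bigcap_{c\in C}x_c\Big\}.$$
The type $\mathrm{tp}(s)$ of a position $s$ consists of the subformulas true at $s$ and the sets $\lambda_C(([s]_c)_{c\in C})$. It is a type because the truth of $\delta$ depends only on the classes of the members of $B_\delta$.

**Proposition 4.1.** *The set $T$ of types of positions of $\mathcal G$ is viable, and each of its elements is the root type of a $T$-scenario.*

*Proof.* Fix a position $s$, and let $r=\mathrm{tp}(s)$. We choose two families of joint strategies.

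- For each agent $b$, each $\sim_b$-class $x$ and each $\delta\in\lambda_{\{b\}}(x)$, let $g^{\delta,b,x}$ be a strategy of $B_\delta$ that enforces $\psi_\delta$ from all positions of $x$.
- For each $\delta\in r_C$, let $g^{\delta,C}$ be a strategy of $B_\delta$ that enforces $\psi_\delta$ from all positions of $\bigcup_{c\in C}[s]_c$.

Both exist by the definition of $\lambda$.

*Scenarios.* Starting from any position, we attach to each finite sequence of moves a position $s'$ and a partial *binding* of tokens. The type of the node is $\mathrm{tp}(s')$.

An anchor token $(\delta,C)$ with $\delta\in r_C$ is always bound to $g^{\delta,C}$. It is open when $s'\sim_c s$ for some $c\in C$.

A free token is open exactly when (S1) requires it, and it is then bound anew. For a team goal $\delta$, we bind it to $g^{\delta,b,[s']_b}$ for some suitable $b$. For a path goal $\delta$, we bind it to a sequence of joint actions that produces from $s'$ a path satisfying $\psi_\delta$. A free token followed by the last move keeps its binding, if it has one, with action sequences advanced by one step. All other tokens are unbound and not open.

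To obtain the position after a move $\beta$, the team of each bound token followed by $\beta$ acts according to the binding. These teams are disjoint. The actions of the remaining agents can be chosen freely.

Conditions (S1) and (S3) are immediate. If an open token is followed forever, it is never bound anew, so (S2) holds as well.

*Refutations.* Let $\gamma\notin r_*$ be a team goal and $\pi$ a plan for $B_\gamma$ at $r$. Define the view of a $\sim_a$-class $x$ as $\star$ if $x=[s]_a$. Otherwise the view maps $C$ to the value of $\lambda_C$ on the tuple with entry $x$ at $a$ and $[s]_c$ at each $c\in C\setminus\{a\}$.

For $a\in B_\gamma$ and a class $x$ with view $o$, let
$$f_a(x)=\begin{cases}g_a^{\delta,C}(x)&\text{if }\pi_a(o)=(\delta,C),\\ g_a^{\delta,a,x}(x)&\text{if }\pi_a(o)=\delta,\\ \text{a fixed action}&\text{otherwise.}\end{cases}$$
These are memoryless strategies. As $\gamma$ is false at $s$, they have an outcome $s_0s_1\dots$ that starts in $\mathrm{Start}(s,B_\gamma)$ and violates $\psi_\gamma$.

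Let $o_i$ be the tuple of views of the classes of $s_i$, and define $\beta_i$ by (R3). Build the above scenario from $s_0$. Suppose that the node $\beta_0\dots\beta_{i-1}$ carries $s_i$. The bindings of the tokens followed by $\beta_i$ prescribe the same actions as $f$. We can therefore choose the remaining actions so that the next node carries $s_{i+1}$. The resulting branch satisfies (R1)–(R4). ∎

### 4.2. Random frames

For the converse we must invent equivalence classes. Each agent will have classes indexed by $[N]$.

A *frame* assigns a set $\lambda_C(w)$ of team goals to each team $C$ and each $w\in[N]^C$. A *cell* is a pair $(v,t)$, where $v\in[N]^{\mathrm{Ag}}$ and $t$ is a type with $t_C=\lambda_C(v|_C)$ for all teams $C$.

A frame determines a finite set $\mathrm{Act}$ of actions, of three sorts:

- the action $\mathsf{idle}$;
- three *probes* for each path goal;
- the *names* $(\delta,w)$, where $\delta$ is a team goal, $w\in[N]^{B_\delta}$, and $\delta\in\lambda_C(w|_C)$ for every team $C\subseteq B_\delta$.

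A joint action *follows* a name or probe of $\delta$ if all members of $B_\delta$ play it. The name $(\delta,w)$ will be a strategy for $\delta$ that works from the classes listed in $w$.

Fix a cell $(v,r)$. A name $(\delta,w)$ is *anchored* if $C=\{c\in B_\delta\mid w(c)=v(c)\}$ is nonempty, and its *anchor* is then $(\delta,C)$. The *kind* of an action played by agent $a$ in class $x\in[N]$ is

- its anchor, if it is an anchored name $(\delta,w)$ with $a\in B_\delta$;
- the goal $\delta$, if it is a name $(\delta,w)$ with $B_\delta=\{a\}$ and $w(a)=x\neq v(a)$;
- $\mathsf{idle}$ otherwise.

The next lemma says that, on a suitable frame, every strategy can be made to behave like a plan. Item (b) excludes coordination on names away from the reference classes.

**Lemma 4.2.** *There is a frame with the following properties.*

1. *For every type $t$ and every $u\in[N]^{\mathrm{Ag}}$, there is a cell $(v,t)$ with $v(a)\ne u(a)$ for all $a$.*
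2. *Let $(v,r)$ be a cell and $A$ a team. Let $f_a:[N]\to\mathrm{Act}$ be functions, constantly $\mathsf{idle}$ for $a\notin A$. There is a plan $\pi$ for $A$ at $r$ such that, for every sequence $(t_i,o_i)_{i\geq0}$ in which $o_i$ fits $(r,t_i)$, there are cells $(v_i,t_i)$ for which the joint actions $\alpha_i=(f_a(v_i(a)))_a$ satisfy:*
   - *(a) $v_i(a)=v(a)$ iff $o_{i,a}=\star$, and the kind of $\alpha_i(a)$ in class $v_i(a)$ is $\pi_a(o_{i,a})$;*
   - *(b) if $\alpha_i$ follows $(\delta,w)$, and $w(b)=v_j(b)\ne v(b)$ for some $b\in B_\delta$ and $|j-i|\le1$, then $j=i$ and $B_\delta=\{b\}$.*

*Proof.* Let $M$ be the number of views of an agent other than $\star$, and let $\kappa$ be the number of kinds. Put
$$\varepsilon=\frac1{2M\kappa},\qquad D=\frac{4n^2}{\varepsilon},\qquad \eta=\frac{\varepsilon}{4nM(D+n+1)}.$$
These constants do not depend on $N$. The view of $x\in[N]$ for agent $a$, relative to $v$, is $\star$ if $x=v(a)$, and is $C\mapsto\lambda_C(v[a\mapsto x]|_C)$ otherwise.

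*Choice of the frame.* Choose all values $\lambda_C(w)$ independently and uniformly. We claim that the following hold with probability tending to $1$ as $N$ grows.

- **(F1)** For all $v$ and $a$, each view other than $\star$ is the view of at least $N/(2M)$ elements.
- **(F2)** Let $v\in[N]^{\mathrm{Ag}}$ and $H\subseteq\mathrm{Ag}$. For $a\in H$, let $U_a\subseteq[N]$ have size at least $\eta N$. Prescribe a set of team goals for each team $C$ with $|C\cap H|\ge2$. Then some $v'$ agrees with $v$ outside $H$, has $v'(a)\in U_a$ for $a\in H$, and gives each of these $\lambda_C(v'|_C)$ its prescribed value.

The views of distinct $x\ne v(a)$ are independent and uniform. So (F1) follows from the Chernoff bound and a union bound over polynomially many cases.

For (F2), let $h=|H|$. There is nothing to prove if $h\le1$. Otherwise, greedily choose tuples in $\prod_{a\in H}U_a$ that pairwise agree in at most one coordinate. Each choice excludes at most $n^2N^{h-2}$ tuples, so we obtain at least $\eta^nN^2/n^2$ tuples.

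The conditions on distinct chosen tuples involve disjoint sets of random values, and each holds with probability bounded below by a positive constant. Hence they all fail with probability $2^{-\Omega(N^2)}$. Since (F2) has only $2^{O(N)}$ instances, the claim follows.

Fix a large $N$ and a frame satisfying (F1) and (F2).

*Item 1.* Apply (F2) with $H=\mathrm{Ag}$, the values $t_C$, and $U_a=\{x\ne u(a)\mid\lambda_{\{a\}}(x)=t_a\}$. These sets are large enough by (F1).

*Item 2.* Let $\pi_a(\star)$ be the kind of $f_a(v(a))$. For $o\ne\star$, let $\pi_a(o)$ be a most frequent kind of $f_a(x)$ among the $x$ with view $o$. The definition of names ensures that $\pi$ is a plan for $A$ at $r$. By (F1), the pool $P_{a,o}$ of those $x$ with view $o$ and this kind has size at least $\varepsilon N$.

Form a directed graph on $\mathrm{Ag}\times[N]$. It has an edge from $(a,x)$ to a different vertex $(b,y)$ when $f_a(x)$ is a name $(\delta,w)$ with $w(b)=y$. Out-degrees are at most $n$, so at most $n^2N/D=\varepsilon N/4$ vertices have in-degree above $D$.

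Regard the pools as sets of vertices. Delete from them the vertices of in-degree above $D$, and the at most $n^2$ successors of the reference vertices $(a,v(a))$. Each pool keeps at least $\varepsilon N/2$ elements.

Now select vertices from the $nM$ pools in turn, each time discarding the selected vertex and all its neighbours. One round discards at most $nM(D+n+1)$ vertices. For large $N$ we can therefore complete at least $\eta N+1$ rounds. Let $U_{a,o}$ be the set selected from $P_{a,o}$. By construction,

> $(\ast)$ no edge leads from a selected vertex or a reference vertex to a selected vertex.

We choose the $v_i$ in order. Apply (F2) to $v$, with $H=\{a\mid o_{i,a}\ne\star\}$, the sets $U_{a,o_{i,a}}\setminus\{v_{i-1}(a)\}$ and the values $(t_i)_C$. For $i=0$ nothing is removed from these sets. The teams with $|C\cap H|\le1$ also receive the right values, because $o_i$ fits $(r,t_i)$. So $(v_i,t_i)$ is a cell, and (a) holds.

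In the situation of (b), the vertex $(b,v_j(b))$ is selected. Each $b'\in B_\delta$ plays $(\delta,w)$ at the vertex $(b',v_i(b'))$, which is selected or is a reference vertex. By $(\ast)$ the two vertices coincide. Thus $B_\delta=\{b\}$ and $v_i(b)=v_j(b)$. A coordinate different from $v(b)$ is never repeated at the next step, so $j=i$. ∎

### 4.3. From viable sets to arenas

**Proposition 4.3.** *If $T$ is viable and some $T$-scenario has $\Phi$ true in its root type, then $\Phi$ has a finite model.*

*Proof.* Fix the frame of Lemma 4.2. We build an arena as a disjoint union of copies of the tree $(\mathrm{Act}^{\mathrm{Ag}})^*$, in which a joint action leads to the corresponding child.

Each node carries a cell $(v,t)$, and its atomic propositions are those of $t_*$. Two nodes, in any of the trees, are $\sim_a$-equivalent if their cells have the same coordinate $v(a)$. A name $(\delta,w)$ is *due* at a node with cell $(v,t)$ if $w(b)=v(b)$ for some $b\in B_\delta$. In that case $\delta\in t_b$, so $\delta$ is available in $t$.

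Each tree *simulates* a scenario. Its root is mapped to the root of the scenario, and each of its edges to a move, so that corresponding nodes have the same type. Each edge also carries a partial map $\tau$. It sends names and probes followed by the joint action to tokens of the same goal followed by the move. We will ensure the following.

- **(I1)** If an edge follows a name $c$ that is due at its source, then $\tau(c)$ is defined, and is open at the scenario node of the source.
- **(I2)** If $\tau(c)$ is defined on an edge and the next edge follows $c$, then $\tau(c)$ has the same value on the next edge.

*The trees.* One tree simulates the given scenario for $\Phi$, starting from any cell of the right type.

There is one more tree for each cell $(v,r)$ with $r\in T$, each team goal $\gamma\notin r_*$, and each family $f=(f_a:[N]\to\mathrm{Act})_{a\in B_\gamma}$. Take the plan $\pi$ of Lemma 4.2(2), a $T$-refutation of $(r,\gamma,\pi)$, and the cells $(v_i,t_i)$ that the lemma gives for this refutation. The tree simulates the scenario of the refutation.

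Its branch $\alpha_0\alpha_1\dots$ is *marked*. This branch carries the cells $(v_i,t_i)$ and is mapped to the refuting branch $\beta_0\beta_1\dots$. For a name $c$ followed by $\alpha_i$, let $\tau(c)$ be its anchor if it is anchored, and $(\delta,i\bmod 2)$ if its kind is the goal $\delta$. Otherwise $\tau$ is undefined, in particular on probes. By (a) and (R3), the move $\beta_i$ follows these tokens.

*Unmarked edges.* Consider any other edge, with joint action $\alpha$. For each name or probe $c$ followed by $\alpha$, proceed as follows.

- If $\tau(c)$ is defined on the previous edge, keep its value.
- Otherwise, if the goal of $c$ is available, let $\tau(c)$ be a free token of this goal that the previous move does not follow. This token is open by (S1).
- Otherwise, leave $\tau(c)$ undefined.

The move assigns $\tau(c)$ to the team of $c$ whenever $\tau(c)$ is defined, and $\mathsf{idle}$ to everyone else. The scenario then determines the next type. By Lemma 4.2(1), we can choose a cell of that type at which no name followed by $\alpha$ is due.

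*The invariants.* On unmarked edges, (I2) holds by construction. On the marked branch, anchored names keep their anchor. A name whose kind at step $i$ is a goal cannot be followed at step $i+1$, by (b) applied to $\alpha_{i+1}$. This proves (I2).

For (I1), consider first the marked edge at step $i$, and suppose that $c=(\delta,w)$ is due because $w(b)=v_i(b)$. If $v_i(b)=v(b)$, then $c$ is anchored, and its anchor is open by (a) and (R2). Otherwise (b) gives $B_\delta=\{b\}$, so $\tau(c)=(\delta,i\bmod 2)$, which is open as noted after Definition 3.4.

On an unmarked edge, (I1) is clear unless $\tau(c)$ is inherited from the previous edge. In that case the previous edge follows $c$ and leads to a node where $c$ is due, so it must be marked, say at step $i$. We have $w(b)=v_{i+1}(b)$ for some $b$, and (b) forces $v_{i+1}(b)=v(b)$. Hence $c$ is anchored, and $\tau(c)$ is open at step $i+1$ by (R2).

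*Correctness.* We show by induction that a state subformula holds at a node with cell $(v,t)$ iff it belongs to $t_*$. The atomic and Boolean cases are immediate. In the four remaining cases, the induction hypothesis lets us evaluate path formulas on sequences of types.

**A team goal $\delta\in t_*$.** By Definition 3.1, $c=(\delta,v|_{B_\delta})$ is a name. Let the members of $B_\delta$ always play $c$. This name is due at every position from which they must win. By (I1) and (I2), every outcome is mapped to a branch on which an open token of $\delta$ is followed forever. By (S2), the outcome satisfies $\psi_\delta$.

**A team goal $\gamma\notin t_*$.** Any memoryless strategies of $B_\gamma$ extend to a family $f$ as above. Consider the tree for $(v,t)$, $\gamma$ and $f$. By (R1) and (a), some member of $B_\gamma$ cannot distinguish its root from the current node. Its marked branch is an outcome of $f$, and violates $\psi_\gamma$ by (R4).

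**A formula $\langle\!\langle\emptyset\rangle\!\rangle\psi\in t_*$.** Every path from the node satisfies $\psi$, by (S3).

**A formula $\langle\!\langle\emptyset\rangle\!\rangle\psi\notin t_*$.** Its path goal is available. One of its three probes is followed neither by the incoming edge nor by a marked outgoing edge. Let all agents play this probe forever. The path uses only unmarked edges, and the probe receives an open token, which it keeps. By (S2), the path violates $\psi$.

Thus $\Phi$ holds at the root of the first tree.

*Finiteness.* There are finitely many trees. The scenarios for $\Phi$, and the refutations of any given triple, form regular tree languages. We may therefore choose them with finitely many distinct subtrees.

Every other choice above can be made by a fixed rule from finitely many data: the current subtree of the scenario or refutation, the cell, the previous move and map $\tau$, the parity of the depth, and whether the node is on the marked branch. Then each tree has finitely many distinct cell-labelled subtrees. Identifying nodes with equal subtrees preserves the coordinates and the cell sequences of outcomes, so it yields a finite model. ∎

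### 4.4. Proof of Theorem 2.3

Propositions 4.1 and 4.3 give the finite model property and the announced characterisation of satisfiability.

**Upper bounds.** A $T$-refutation is also a $T'$-refutation for every $T'\supseteq T$. Hence there is a largest viable set. To compute it, start with all types, and repeatedly remove a type $r$ for which some triple $(r,\gamma,\pi)$ with $\gamma\notin r_*$ has no refutation over the current set. Then test whether a scenario for $\Phi$ remains.

There are exponentially many types and doubly exponentially many plans. By Lemma 3.5, the procedure runs in 2EXPTIME.

For ATL, unsatisfiability is certified by a sequence of removals, each with its triple, after which no scenario for $\Phi$ remains. By monotonicity, such removals never affect the largest viable set. The certificate has exponential size, and Lemma 3.5 checks it in exponential time. So satisfiability is in coNEXPTIME.

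**Lower bounds.** The operator $\langle\!\langle\emptyset\rangle\!\rangle$ is the universal path quantifier of CTL\*, whose satisfiability problem is 2EXPTIME-hard [VS85]. This covers ATL\*.

For ATL we reduce from succinct 3-colourability, which is NEXPTIME-complete [PY86]. An instance is a circuit $E$ that computes the edge relation of a graph on $\{0,1\}^m$. We may assume that the vertex $\mathbf 0$ is isolated.

We use propositions encoding three vertices $x,y,z$, two colours $c,d$, and the gates of $E$. Let $\mathit{edge}$ be the output gate, and fix an agent $a$. Let $\mathit{Ax}$ be the polynomial-size conjunction expressing that:

- $c$ and $d$ are well-formed, and the gates compute $E(z,y)$;
- $\mathbf K_a x_i\vee\mathbf K_a\neg x_i$ holds for each bit $x_i$;
- $\langle\!\langle a\rangle\!\rangle\mathbf X(c=j)$ holds for each colour $j$;
- in every successor, $y,z,d$ have the current values of $x,y,c$, respectively.

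We claim that the graph is 3-colourable iff the following formula is valid:
$$\mathbf K_a\big(x=y=\mathbf 0\wedge\langle\!\langle\emptyset\rangle\!\rangle\mathbf G\,\mathit{Ax}\big)\ \to\ \langle\!\langle a\rangle\!\rangle\mathbf G\,\neg(\mathit{edge}\wedge c=d).$$

Let $\mathit{col}$ be a proper colouring, and assume the premise at $s$. On each class that contains a position reachable from $[s]_a$, the value of $x$ is constant, and some action enforces $\mathbf X(c=\mathit{col}(x))$ from the whole class. Let $a$ play these actions. At the first two positions of an outcome, $y=\mathbf 0$. At all later ones, $c=\mathit{col}(y)$ and $d=\mathit{col}(z)$. So the conclusion holds.

Conversely, take the arena with positions $(x,y,z,c,d,u,u',e)$, where $u,u'$ are vertices and $e$ is a bit, subject to $x=y=\mathbf 0$ when $e=0$. Agent $a$ observes $(x,e)$. Her action $j$ leads to $(u,x,y,j,c,u',\mathbf 0,1)$, and the other agents have no effect.

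The premise holds wherever $e=0$. A memoryless strategy defines a colouring through its actions in the classes $(x,1)$. If an edge $(u,u')$ is monochromatic, the outcome from an initial position storing $(u,u')$ violates the objective after three steps. Thus the formula is valid only if the graph is 3-colourable. ∎

## 5. Perfect recall

In this section strategies have perfect recall. Let $\preceq$ be a partial order on the agents. A *$\preceq$-arena* is an arena in which $a\preceq b$ implies ${\sim_a}\subseteq{\sim_b}$. Total orders give hierarchical information, and the equality relation gives all arenas.

**Theorem 5.1.**

1. *Satisfiability on $\preceq$-arenas is decidable for ATL\* formulas in which every team is a chain of $\preceq$.*
2. *If $\preceq$ is not total, the set of ATL formulas valid on $\preceq$-arenas is not recursively enumerable.*

In particular, the full logic is decidable iff $\preceq$ is total. On arbitrary arenas with at least two agents, ATL with perfect recall has no recursive axiomatisation.

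### 5.1. Hierarchical teams

*Proof of Theorem 5.1(1).* Since agents remember when a strategy began, we need neither anchors nor frames.

On a $\preceq$-arena, the truth of a team goal $\delta$ depends only on the class of the least informed member $\max B_\delta$. Hence the types of positions satisfy $t_C=\{\delta\in t_*\mid C\subseteq B_\delta\}$, and we consider only such types. Let $\mathrm{obs}_a(t)$ be the set of team goals $\delta\in t_*$ with $a\preceq\max B_\delta$. Then $\mathrm{obs}_a(\mathrm{tp}(s))$ depends only on $[s]_a$, and $\mathrm{obs}_a$ determines $\mathrm{obs}_b$ when $a\preceq b$.

The *commands* are $\mathsf{idle}$, and $\mathsf{start}\,\delta$ and $\mathsf{keep}\,\delta$ for each team goal $\delta$. Joint commands are translated into moves step by step.

- If all members of $B_\delta$ issue $\mathsf{start}\,\delta$ and $\delta$ is available, they receive the first free token of $\delta$ that the previous move does not follow.
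- If they all issue $\mathsf{keep}\,\delta$ and the previous move follows a token of $\delta$, they receive that token.
- Everyone else receives $\mathsf{idle}$.

A plan for $A$ now gives each $a\in A$ a function from nonempty sequences of values of $\mathrm{obs}_a$ to commands. The other agents are idle. A refutation of $(r,\gamma,\pi)$ is now a scenario with a branch such that:

- its first type agrees with $r$ on $\mathrm{obs}_{\max B_\gamma}$;
- its moves translate the commands prescribed by $\pi$;
- it violates $\psi_\gamma$.

Viability is defined as before. We show that it again characterises satisfiability.

*From arenas.* For each team goal $\delta$ and each class $x$ of $\max B_\delta$ on which $\delta$ holds, fix a witnessing joint strategy $g^{\delta,x}$. Build scenarios as in Proposition 4.1, with no anchor token open. The binding of a team goal is now some $g^{\delta,x}$ together with the history since the binding was made.

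A plan gives actual strategies as follows. Suppose that the latest commands of $a\in B_\delta$ are $\mathsf{start}\,\delta$, issued at a position $s'\models\delta$, followed only by $\mathsf{keep}\,\delta$. Then $a$ applies $g_a^{\delta,x}$ to her history since $s'$, where $x=[s']_{\max B_\delta}$. She knows $x$ because $a\preceq\max B_\delta$. In all other cases she plays a fixed action.

Whenever the translated move follows a token, these actions agree with its binding. So a losing outcome gives a refutation, as in Proposition 4.1.

*To arenas.* The actions are the commands and the probes. Take one tree for the scenario of $\Phi$. Take another for each $r\in T$, each team goal $\gamma\notin r_*$ and each joint strategy $f$ of $B_\gamma$ based on the observations $\mathrm{obs}_a$. This tree simulates a refutation of the plan obtained from $f$ by replacing probes with $\mathsf{idle}$, and the corresponding outcome of $f$ is marked.

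Commands are translated as above. Probes are translated to $\mathsf{idle}$ on marked edges, and as in Proposition 4.3 elsewhere. Two nodes are $\sim_a$-equivalent if their types agree on $\mathrm{obs}_a$. This defines a $\preceq$-arena.

A team goal $\delta\in t_*$ is available throughout the class of $\max B_\delta$. By (S1) and (S2), it is achieved by issuing $\mathsf{start}\,\delta$ once and then $\mathsf{keep}\,\delta$ forever. The other three cases of the correctness proof are unchanged.

*Effectiveness.* It remains to decide, given $T$, $r$ and $\gamma$, whether some plan has no refutation. Consider the finite game in which Nature chooses the labels $(t,S)$, the first type agreeing with $r$ on $\mathrm{obs}_{\max B_\gamma}$. Each $a\in B_\gamma$ sees $\mathrm{obs}_a(t)$ and issues commands. Positions also store the previous move and the state of the automaton $\mathcal D$ of Lemma 3.5.

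The team wins a play if it leaves Nature's winning region in the game of that lemma, if $\mathcal D$ rejects it, or if it satisfies $\psi_\gamma$. The plans with no refutation are exactly the team's winning strategies.

The objective is expressible in LTL, and the observations are totally ordered by refinement. The existence of winning perfect-recall strategies in such finite games is decidable [BMMRV17]. Elimination of types therefore decides satisfiability. ∎

### 5.2. Incomparable agents

*Proof of Theorem 5.1(2).* We use the following result [DT11], which builds on [PR79]. Consider a finite game with positions $Q$, an initial position $q_0$, a safe set, and two players who each have an observation function on $Q$. At $q$, the players choose moves $m,m'$, and an adversary chooses the next position in a nonempty set $R(q,m,m')$. The non-halting problem for Turing machines reduces to the question whether the players have perfect-recall strategies that keep every play safe.

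By adding a copy of $q_0$, we may assume that both players distinguish $q_0$ from all other positions. Identify the players with two incomparable agents $1$ and $2$. Take a proposition for each $q\in Q$, and a proposition $m_a$ for each move $m$ of player $a$. Let $\mathit{Ax}$ express that:

- exactly one position proposition holds, and exactly one move proposition for each player;
- if $q$ holds, each player knows that the position has the same observation for her as $q$;
- $\langle\!\langle a\rangle\!\rangle\mathbf X\,m_a$ holds for each player $a$ and each move $m$;
- if $q$ holds, each successor satisfying $m_1\wedge m'_2$ satisfies a proposition in $R(q,m,m')$.

Let $\chi=q_0\wedge\langle\!\langle\emptyset\rangle\!\rangle\mathbf G\,\mathit{Ax}$, and consider
$$\mathbf K_1\chi\wedge\mathbf K_2\chi\ \to\ \langle\!\langle1,2\rangle\!\rangle\mathbf G\,\mathit{safe}.$$

If the players win the game, this formula is valid. Under the premise, each player reads her game observation from her class and computes the move $m$ of her winning strategy. She then plays an action that enforces $\mathbf X\,m_a$ from that class. Every outcome describes a play consistent with the winning strategies.

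If they do not win, take the arena whose positions consist of an element of $Q$, the two last moves, and an infinite sequence of future choices of the adversary. Each transition consumes one such choice. Agent $c$ receives the game observations of those $a\in\{1,2\}$ with $c\preceq a$, and only agents $1$ and $2$ affect transitions.

This is a $\preceq$-arena in which each player has exactly her game observation. The premise holds at the positions over $q_0$. The conclusion fails there, since every play of the game is an outcome from one of these positions.

Thus non-halting reduces to validity. ∎

## 6. Higher-order extension

We return to memoryless strategies. In many synthesis problems the system is not arbitrary: it must restrict the behaviour of a given program.

Let $\mathcal K$ be a Kripke structure with initial vertex $w_\iota$, all of whose vertices are reachable. An arena is *on top of* $\mathcal K$ if it comes with a map $h$ from positions to vertices that sends transitions to edges and preserves the propositions of $\mathcal K$. The *synthesis problem* asks whether there are such an arena and a position $s\models\Phi$ with $h(s)=w_\iota$. The designer chooses the actions and the observations.

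We let $\mathcal K$ be the configuration graph of a collapsible pushdown system of any order, with a regular labelling in the sense of [MMS20]. Model checking the modal $\mu$-calculus on these graphs is decidable [HMOS17], since regular labellings can be computed in the control state [BCOS10].

**Theorem 6.1.** *The synthesis problem for ATL\* with memoryless strategies is decidable on collapsible pushdown Kripke structures. If it has a solution, it has one with finitely many actions and finitely many classes for each agent.*

*Proof.* Say that a scenario is on top of $\mathcal K$ if its nodes also carry vertices of $\mathcal K$, consistently with the edges and with the propositions in their types. Define viability using only such scenarios. Require also that the scenario for $\Phi$ start at $w_\iota$.

In Proposition 4.1, label the node that carries $s'$ with $h(s')$. In Proposition 4.3, map each node to the vertex of its scenario node, and omit the final identification of nodes. Both proofs are otherwise unchanged. So the characterisation holds for the synthesis problem, and the resulting arena has finitely many actions and at most $N$ classes per agent.

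There are still finitely many types and plans. The game of Lemma 3.5 is now a product of $\mathcal K$ with a finite parity game. For each position of the finite component, Nature's winning region is definable on $\mathcal K$ by a $\mu$-calculus formula.

A refutation exists iff, from some vertex reachable from $w_\iota$, there is a path that stays in this region and satisfies a given $\omega$-regular condition. This is again a $\mu$-calculus property of $w_\iota$, and so is the existence of a scenario for $\Phi$. Each step of the elimination procedure is therefore decidable. ∎

In particular, the agents need not see the stack. They receive only finitely many different observations.

## 7. Conclusion

We showed that satisfiability of ATL and ATL\* with imperfect information is decidable for memoryless strategies, and determined its complexity. With perfect recall, hierarchical information is exactly the condition on the agents' information order under which satisfiability is decidable. In the memoryless case, decidability extends to the synthesis of arenas on top of higher-order recursive programs.

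Several questions remain. Our results concern the standard semantics, in which a strategy must win from all positions that a member of the coalition considers possible. They do not cover the variants based on the actual position alone or on common knowledge. We have not determined the exact complexity for an unbounded number of agents, or for perfect recall. Finally, Theorem 2.3 shows that the memoryless validities form a recursive set, and it would be interesting to derive a natural proof system for them from the notion of plan.
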